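\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\sep}{sep}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Separating path systems of size $3n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A family of paths in a graph \emph{separates} its edges if, for each ordered pair $(e,f)$ of distinct edges, some member of the family uses $e$ and avoids $f$. We prove that $3n$ paths suffice to separate the edges of any $n$-vertex graph. The best bound known before was $7.75n$, due to Cranston--Noyman--Yu. We also prove that $2n$ paths suffice for bipartite graphs, which answers the bipartite case of a question of Bonamy--Botler--Dross--Naia--Skokan.
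\end{abstract}

\section{Introduction} \label{sec:intro}

Let $\cF$ be a family of subsets of a ground set. The family is \emph{strongly-separating} if, whenever $a$ and $b$ are distinct elements, some member of $\cF$ contains $a$ and omits $b$. It is \emph{weakly-separating} if some member contains just one of $a$ and $b$, no matter which. Such families have been studied since the work of R\'enyi \cite{renyi}. With no constraint on the members, logarithmically many sets suffice in either sense.

We consider the case where the ground set is the edge set of a graph $G$ and the members must be paths in $G$. Write $\sep(G)$ for the least number of paths in a strongly-separating family of this kind, and $\sep(n)$ for the largest value of $\sep(G)$ among graphs with $n$ vertices. Following a question of Katona from 2013, Falgas-Ravry--Kittipassorn--Kor\'andi--Letzter--Narayanan \cite{fkkln} and Balogh--Csaba--Martin--Pluh\'ar \cite{bcmp} conjectured that $O(n)$ paths always suffice, in the weak and the strong sense respectively.

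The first improvement over the simple bound $O(n\log n)$ was obtained by Letzter \cite{letzter}, who used sublinear expanders to show that $\sep(n)=O(n\log^\star n)$. Soon afterwards, Bonamy--Botler--Dross--Naia--Skokan \cite{bbdns} confirmed the conjecture by proving that $\sep(n)\le 19n$, and they raised the following question.

\begin{question}[Bonamy--Botler--Dross--Naia--Skokan \cite{bbdns}] \label{qn:2n}
Is $\sep(G)\le 2n$ for every $n$-vertex graph $G$?
\end{question}

The constant $19$ was recently lowered to $10$ by Liu--Xu--Yang \cite{lxy}, and then to $7.75$ by Cranston--Noyman--Yu \cite{cny}. All three linear bounds are proved by repeatedly removing a set of vertices found by P\'osa rotations of a longest path. In the other direction, disjoint copies of $K_4$ show that the constant is at least $5/4$ (see \cite{lxy}).

More is known for particular classes of graphs. Fernandes--Mota--Sanhueza-Matamala \cite{fms} proved that $\sep(K_n)=(1+o(1))n$, and Kontogeorgiou--Stein \cite{ks} proved that $\sep(K_n)\le n+9$. Fernandes--Hoppen--Kontogeorgiou--Mota--Peng \cite{fhkmp} showed that $n$ paths suffice for $2$-degenerate graphs, and also studied planar, subcubic and complete bipartite graphs.

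Our main result lowers the general constant from $7.75$ to $3$.

\begin{theorem} \label{thm:main}
The edges of every $n$-vertex graph can be strongly separated by at most $3n$ paths. In other words, $\sep(n)\le 3n$.
\end{theorem}

Along the way we answer Question~\ref{qn:2n} positively for bipartite graphs.

\begin{theorem} \label{thm:bipartite}
Every bipartite graph $G$ on $n$ vertices satisfies $\sep(G)\le 2n$.
\end{theorem}

The proofs use neither expanders nor rotations. Their main ingredient is a family of paths in a bipartite graph with ordered parts, which we call \emph{staircases}. A staircase leaves each vertex through the next neighbour in the order. This rule goes back to Perles's argument for zigzag paths in convex geometric graphs; see F\"uredi--Jiang--Kostochka--Mubayi--Verstra\"ete \cite{fjkmv}. Drawn in the adjacency matrix, staircases resemble the strands of the pipe dreams (or RC-graphs) of algebraic combinatorics \cite{bb}. They also form a double cover of the edges, of the kind studied by Li \cite{li}. What matters for us is that one can control how two staircases intersect.

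Section~\ref{sec:overview} explains the strategy and its relation to \cite{bbdns,lxy}. Weak separation plays no further role, so in the rest of the paper `separate' means `strongly separate'.

\section{Proof overview} \label{sec:overview}

We describe the underlying strategy in Section~\ref{subsec:strategy}, introduce staircases informally in Section~\ref{subsec:staircases}, and sketch the proof of Theorem~\ref{thm:main} in Section~\ref{subsec:sketch}.

\subsection{A general strategy} \label{subsec:strategy}

Order the vertices of a graph, and call two edges \emph{nested} if both ends of one lie strictly between the ends of the other. Suppose that we have two families of paths. In the first, every edge lies in two paths, and any other edge shared by these two paths is nested with it. The second covers all edges, and none of its paths contains a nested pair. Then the union of the two families is separating: for each edge $e$, the three paths through $e$ have no other edge in common.

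The idea of playing two transversal families against each other is taken from \cite{bbdns}, where the edges $v_iv_j$ are grouped once by $i+j$ and once by $i+2j$. In \cite{lxy} they are grouped by sum and by distance, so that nested edges are played against crossing ones. In those papers each group is threaded onto a path through the relevant vertices, and P\'osa rotations are needed to supply that path. We shall instead construct the families directly.

\subsection{Staircases} \label{subsec:staircases}

Consider a bipartite graph on $n$ vertices in which both parts are ordered. Start at any vertex and move to its smallest neighbour. From then on, having moved from $u$ to $v$, move to the neighbour of $v$ that comes next after $u$, and stop if there is none. The resulting walk increases in both parts, so it is a path. The $n$ paths obtained in this way cover every edge exactly twice.

The edges shared by two of these paths form a matching that increases in both parts. If we reverse the order of one part and repeat the construction, the shared edges form matchings that increase in one part and decrease in the other. The $2n$ paths together therefore separate the edges, which is Theorem~\ref{thm:bipartite}.

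\subsection{Proof sketch} \label{subsec:sketch}

Let $G$ be a connected graph on $n$ vertices. We find a vertex $z$ and a partition $\{L,R\}$ of the other vertices such that every component of $G[L]$ and of $G[R]$ has at most $n/2$ vertices and contains a neighbour of $z$. The edges between $L$ and $R$ are the \emph{cut edges}, and all other edges are \emph{inner edges}.

\paragraph{Step 1: the cut edges.}
The cut edges form a bipartite graph, so they can be separated by about $2n$ staircases.

\paragraph{Step 2: a double cover of the inner edges.}
By splitting each vertex in two and using staircases again, we cover the inner edges twice by about $2n$ paths, so that edges shared by two paths are nested. These paths cost almost nothing. All but two of them can be appended to the paths of Step~1, one to each, by taking a perfect matching in a $2$-regular auxiliary graph.

\paragraph{Step 3: covering the inner edges without nested pairs.}
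For each component $C$ of $G[L]$ or $G[R]$, we cover the edges of $G[C\cup\{z\}]$ by at most $2|C|$ paths that end at $z$ and contain no nested pair. To do so we cut staircases into segments and link the segments along a depth-first search tree. Since no component is too large, these paths can be joined in pairs at $z$, leaving at most $n$ paths.

\subsection{Organisation of the paper}

Section~\ref{sec:lemmas} states three lemmas, one for each step, and deduces Theorems~\ref{thm:main} and~\ref{thm:bipartite} from them. The basic properties of staircases are established in Section~\ref{sec:staircases}. The three lemmas are then proved in Sections~\ref{sec:bipartite}, \ref{sec:nested} and~\ref{sec:non-nesting}.

\subsection{Notation}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A single vertex counts as a (\emph{trivial}) path. Every path has two ends; for a trivial path, both are at its only vertex. Families of paths are indexed, so a path may occur more than once, and members are counted with multiplicity. Discarding trivial paths and repetitions does not affect separation.

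An \emph{ordered graph} is a graph with a linear order $<$ on its vertices. In an ordered graph, the edge $uv$ is \emph{nested inside} the edge $u'v'$ if $u'<u<v<v'$. A path is \emph{non-nesting} if none of its edges is nested inside another.

In a rooted tree $T$ we write $u\preceq v$ if $v$ lies on the path from $u$ to the root. We then call $v$ an \emph{ancestor} of $u$, and $u$ a \emph{descendant} of $v$. We write $u\prec v$ if in addition $u\ne v$. A linear order on $V(T)$ is \emph{compatible} with $T$ if $u\prec v$ implies $u<v$. A rooted spanning tree of $G$ is \emph{normal} if the ends of every edge of $G$ are comparable under $\preceq$. Depth-first search shows that every connected graph has a normal spanning tree with any prescribed root (see \cite[Section~1.5]{diestel}).

\section{Main lemmas} \label{sec:lemmas}

The first lemma separates a bipartite graph. It also records where the paths end, which will allow us to extend them.

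\begin{lemma} \label{lem:bipartite}
Let $B$ be a bipartite graph with linearly ordered parts $L$ and $R$. There is a family $\cF$ of $2|B|$ paths in $B$, together with a labelling of each end of each member as \emph{low} or \emph{high}, such that the following hold.
\begin{enumerate}[label=\rm(\arabic*)]
\item \label{itm:four} Every edge of $B$ lies in exactly four members of $\cF$.
\item \label{itm:separates} The family $\cF$ separates the edges of $B$.
\item \label{itm:ends} At every vertex there are exactly two low ends and exactly two high ends.
\item \label{itm:extreme} If $F\in\cF$ has a low (respectively, high) end at $v$, then $v$ is the smallest (respectively, largest) vertex of $F$ in the part containing $v$.
\end{enumerate}
\end{lemma}

Theorem~\ref{thm:bipartite} is immediate from item \ref{itm:separates}. The second lemma provides the double cover used in Step~2.

\begin{lemma} \label{lem:nested}
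Let $H$ be an ordered graph. There is a family of $2|H|$ paths in $H$, consisting of paths $X(v)$ and $Y(v)$ for $v\in V(H)$, with the following properties.
\begin{enumerate}[label=\rm(\arabic*)]
\item \label{itm:XY} The vertex $v$ is an end of both $X(v)$ and $Y(v)$. It is the largest vertex of $X(v)$ and the smallest vertex of $Y(v)$.
\item \label{itm:two} Every edge of $H$ lies in exactly two members of the family.
\item \label{itm:nested} If two distinct edges lie in the same two members, then they can be written as $uv$ and $u'v'$ with $u'<u<v<v'$. Moreover, $H$ has a path from $u$ to $u'$ all of whose vertices are smaller than $v'$.
\end{enumerate}
\end{lemma}

The third lemma provides the cover used in Step~3.

\begin{lemma} \label{lem:non-nesting}
Let $H$ be an ordered graph whose order is compatible with a normal spanning tree of $H$ rooted at $z$. Then the edges of $H$ can be covered by at most $2(|H|-1)$ non-nesting paths, each having $z$ as an end.
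\end{lemma}

We also need a partition to which these lemmas can be applied. It comes from the usual centroid argument for trees.

\begin{proposition} \label{prop:split}
Every connected graph $G$ on $n$ vertices has a vertex $z$ and a partition of $V(G)\setminus\{z\}$ into possibly empty sets $L$ and $R$, such that each component of $G[L]$ and each component of $G[R]$ has at most $n/2$ vertices and contains a neighbour of $z$.
\end{proposition}

\begin{proof}
Take a normal spanning tree $T$ of $G$. Among the vertices with more than $n/2$ descendants (the root is one), let $z$ be furthest from the root. Put $L:=\{v: v\prec z\}$ and $R:=V(G)\setminus(L\cup\{z\})$.

As $T$ is normal, each component of $G[L]$ consists of the descendants of one child of $z$. It thus contains a neighbour of $z$, and it has at most $n/2$ vertices by the choice of $z$. Also, $|R|<n/2$. If $R$ is non-empty, then it spans a subtree of $T$ containing the parent of $z$, so $G[R]$ is connected and contains a neighbour of $z$.
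\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct a separating family that also covers every edge. Such families for the components of a graph combine into one for the whole graph, so we may assume that $G$ is connected and has $n\ge2$ vertices.

Let $z$, $L$ and $R$ be given by Proposition~\ref{prop:split}. Let $B$ be the bipartite graph with parts $L$ and $R$ formed by the edges of $G$ between them, and write
\[
H_L:=G[L\cup\{z\}], \qquad H_R:=G[R\cup\{z\}].
\]
The graphs $B$, $H_L$ and $H_R$ partition the edges of $G$. We call the edges of $B$ \emph{cut edges} and the others \emph{inner edges}.

A \emph{cluster} is the vertex set of a component of $G[L]$ or of $G[R]$. For a cluster $C$, put $G_C:=G[C\cup\{z\}]$. Each inner edge belongs to exactly one graph $G_C$. As $G_C$ is connected, it has a normal spanning tree $T_C$ rooted at $z$. Order $L\cup\{z\}$ by non-increasing distance from $z$ in these trees, breaking ties arbitrarily, and order $R\cup\{z\}$ in the same way. Then $z$ is the largest vertex of both $H_L$ and $H_R$, and the order induced on each $G_C$ is compatible with $T_C$.

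Apply Lemma~\ref{lem:bipartite} to $B$, with the induced orders on $L$ and $R$, to get a family $\cF$ of $2(n-1)$ paths. Apply Lemma~\ref{lem:nested} to each of $H_L$ and $H_R$. This defines $X(v)$ and $Y(v)$ for every $v\in L\cup R$, and two further paths at $z$ in each of $H_L$ and $H_R$. In both graphs $Y(z)$ is trivial, since its smallest vertex is $z$, and we discard it. Denote the two paths $X(z)$ by $X_L$ and $X_R$, and let $\cN$ be the family of $2n$ paths consisting of $X_L$, $X_R$ and the paths $X(v)$ and $Y(v)$ with $v\in L\cup R$. Every inner edge lies in exactly two members of $\cN$.

\begin{claim} \label{claim:P}
There is a family $\cP$ of $2n$ paths in $G$ consisting of $X_L$, $X_R$ and paths of the form $F\cup N$, where each $F\in\cF$ and each $N\in\cN\setminus\{X_L,X_R\}$ is used exactly once.
\end{claim}

\begin{proof}
Define a bipartite multigraph $\Gamma$ with parts $\cF$ and $\cN\setminus\{X_L,X_R\}$ as follows. For each $F\in\cF$ and each of its two ends, add an edge from $F$ to $X(v)$ if this is a low end at $v$, and an edge from $F$ to $Y(v)$ if it is a high end at $v$. By Lemma~\ref{lem:bipartite}\ref{itm:ends}, $\Gamma$ is $2$-regular. It is therefore a disjoint union of even cycles (possibly of length $2$), and so has a perfect matching.

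It remains to check that $F\cup N$ is a path whenever $F$ and $N$ are adjacent in $\Gamma$. Suppose that the edge of $\Gamma$ comes from an end of $F$ at $v$, and that $v\in L$; the case $v\in R$ is the same. Then $V(N)\subseteq L\cup\{z\}$ and $z\notin V(F)$, so $F$ and $N$ can only meet in $L$. If the end is low, then $v$ is the smallest vertex of $F$ in $L$ and the largest vertex of $N=X(v)$. If the end is high, then $v$ is the largest vertex of $F$ in $L$ and the smallest vertex of $N=Y(v)$. In both cases $F$ and $N$ meet only at $v$, which is an end of each.
\end{proof}

\begin{claim} \label{claim:Q}
There is a family $\cQ$ of $n$ paths in $G$ that covers all inner edges and uses no cut edge, such that for every $Q\in\cQ$ and every cluster $C$, no two edges of $Q$ in $G_C$ are nested.
\end{claim}

\begin{proof}
For each cluster $C$, Lemma~\ref{lem:non-nesting} gives at most $2|C|\le n$ non-nesting paths that end at $z$ and cover the edges of $G_C$. There are at most $2(n-1)$ such paths in total. List them as $P_1,P_2,\ldots$, with the paths of each cluster appearing consecutively, and pad the list to length $2n$ with copies of the trivial path $z$.

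Each cluster contributes at most $n$ consecutive terms, so $P_i$ and $P_{i+n}$ never come from the same cluster. Hence they meet only at their common end $z$, and $P_i\cup P_{i+n}$ is a path. Take $\cQ:=\{P_i\cup P_{i+n}: 1\le i\le n\}$.
\end{proof}

The family $\cP\cup\cQ$ has $3n$ members and covers every edge of $G$. Given distinct edges $e$ and $f$, we find a member that contains $e$ and avoids $f$. There are four cases.

\begin{itemize}
\item \emph{Both $e$ and $f$ are cut edges.} Some $F\in\cF$ contains $e$ and avoids $f$. The member of $\cP$ that extends $F$ has the same cut edges as $F$, so it does too.

\item \emph{The edge $e$ is a cut edge and $f$ is an inner edge.} Then $e$ lies in four members of $\cP$, whereas $f$ lies in only two.

\item \emph{The edge $e$ is an inner edge and $f$ is a cut edge.} Any member of $\cQ$ that contains $e$ will do.

\item \emph{Both $e$ and $f$ are inner edges.} Let $N_1$ and $N_2$ be the two members of $\cN$ that contain $e$, and say that they lie in $H_L$; the case of $H_R$ is the same. If some $N_i$ avoids $f$, then so does the member of $\cP$ formed from $N_i$, as it has the same inner edges as $N_i$.

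Otherwise, Lemma~\ref{lem:nested}\ref{itm:nested} shows that $\{e,f\}=\{uv,u'v'\}$ with $u'<u<v<v'$, and that $u$ and $u'$ are joined by a path in $H_L$ whose vertices are all smaller than $v'$. This path avoids $z$, so $u$ and $u'$ are in the same cluster $C$. Thus $e$ and $f$ are nested edges of $G_C$, and any member of $\cQ$ that contains $e$ avoids $f$.
\end{itemize}
Hence $\cP\cup\cQ$ separates the edges of $G$.
\end{proof}

\section{Staircases} \label{sec:staircases}

Let $B$ be a bipartite graph with linearly ordered parts $A$ and $A'$. For a vertex $v$ of $B$, the \emph{staircase starting at $v$} is the sequence $v_0v_1\ldots v_\ell$ defined as follows. Put $v_0:=v$, and stop if $v$ is isolated. Otherwise, let $v_1$ be the smallest neighbour of $v_0$. For $i\ge1$, let $v_{i+1}$ be the smallest neighbour of $v_i$ that is larger than $v_{i-1}$, and stop if there is no such neighbour.

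By definition, $v_0<v_2<\cdots$ and $v_1<v_3<\cdots$. Thus a staircase is a path, and it visits the vertices of each part in increasing order. We regard it as directed from $v_0$ to $v_\ell$. There are $|B|$ staircases, one starting at each vertex.

\begin{lemma} \label{lem:staircases}
The staircases of $B$ have the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item \label{itm:twice} Every edge lies in exactly two staircases, and they traverse it in opposite directions.
\item \label{itm:last} Every vertex is the last vertex of exactly one staircase.
\item \label{itm:monotone} Suppose that distinct edges $ab$ and $a'b'$, with $a,a'\in A$ and $b,b'\in A'$, lie in the same two staircases. Then either $a<a'$ and $b<b'$, or $a>a'$ and $b>b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{arc} is an ordered pair of adjacent vertices. Say that the arc $(v,w)$ \emph{follows} the arc $(u,v)$ if $w$ is the smallest neighbour of $v$ that is larger than $u$. Each arc follows at most one arc and is followed by at most one arc. Along a sequence of arcs, each following the previous one, the vertices in each part strictly increase, so such a sequence cannot close up into a cycle. The arcs are therefore partitioned into maximal sequences of this kind.

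An arc $(v,w)$ begins a maximal sequence exactly when $w$ is the smallest neighbour of $v$. So the maximal sequences are precisely the non-trivial staircases, and every arc is traversed by exactly one staircase. A path cannot traverse an edge in both directions, and \ref{itm:twice} follows.

An arc $(u,v)$ ends a maximal sequence exactly when $u$ is the largest neighbour of $v$. This proves \ref{itm:last} for non-isolated vertices. An isolated vertex lies only in its own trivial staircase.

For \ref{itm:monotone}, suppose first that the two edges share a vertex, and write them as $uv$ and $vw$ with $u<w$. A staircase containing both must visit $u,v,w$ consecutively and in this order, so it traverses the arc $(u,v)$. Only one staircase does so, a contradiction. Hence $a\ne a'$ and $b\ne b'$. Now take a staircase containing both edges. It visits both ends of one edge before either end of the other, and it increases in both parts, which proves \ref{itm:monotone}.
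\end{proof}

\section{Proof of Lemma~\ref{lem:bipartite}: separating bipartite graphs} \label{sec:bipartite}

We use the staircases of two orderings that differ by reversing one part.

\begin{proof}[Proof of Lemma~\ref{lem:bipartite}]
Let $\cF_1$ be the family of staircases of $B$ for the given orders. Let $\cF_2$ be the family of staircases obtained after reversing the order on $L$ and keeping the order on $R$. Let $\cF$ consist of the members of both families, so that $|\cF|=2|B|$. Item \ref{itm:four} follows from Lemma~\ref{lem:staircases}\ref{itm:twice}.

For \ref{itm:separates}, let $e=ab$ and $f=a'b'$ be distinct edges with $a,a'\in L$, and suppose that all four members through $e$ contain $f$. We apply Lemma~\ref{lem:staircases}\ref{itm:monotone} twice, writing all inequalities in the given orders. Applied to $\cF_1$, it shows that $b\ne b'$, so by symmetry we may assume that $b<b'$, and it then gives $a<a'$. Applied to $\cF_2$, it gives $a>a'$, a contradiction.

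Finally, we label the ends. For a member of $\cF_1$, the first end is low and the last end is high. For a member of $\cF_2$, an end in $R$ is labelled by the same rule, while an end in $L$ is high if it is the first end and low if it is the last. Staircases increase in the orders used to define them, so \ref{itm:extreme} holds. In each of $\cF_1$ and $\cF_2$, every vertex is the first vertex of exactly one member and, by Lemma~\ref{lem:staircases}\ref{itm:last}, the last vertex of exactly one member. So each of the two families contributes one low end and one high end at every vertex, proving \ref{itm:ends}.
\end{proof}

\section{Proof of Lemma~\ref{lem:nested}: a double cover with nested intersections} \label{sec:nested}

To use staircases in a general ordered graph, we split each vertex into two copies, one for its edges to larger vertices and one for its edges to smaller vertices. When the two sets of copies are ordered in opposite directions, a staircase zigzags outwards and never visits both copies of a vertex.

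\begin{proof}[Proof of Lemma~\ref{lem:nested}]
Let $B$ be the bipartite graph with parts $V^-=\{v^-:v\in V(H)\}$ and $V^+=\{v^+:v\in V(H)\}$, having an edge $u^-v^+$ for each edge $uv$ of $H$ with $u<v$. Give $V^+$ the order of $H$, and give $V^-$ the reverse order. All inequalities below refer to the order of $H$.

Consider a non-trivial staircase $S$ of $B$, and let $x^-y^+$ be its first edge, in whichever direction it is traversed. Whenever $u^-$ and $v^+$ are vertices of $S$, we have
\begin{equation} \label{eq:outwards}
u\le x<y\le v.
\end{equation}
Hence deleting the superscripts turns $S$ into a path of $H$.

Using Lemma~\ref{lem:staircases}\ref{itm:last}, let $X(v)$ and $Y(v)$ be the paths of $H$ obtained from the staircases whose last vertices are $v^+$ and $v^-$, respectively. Along a staircase, the vertices with superscript $+$ increase and those with superscript $-$ decrease. Together with \eqref{eq:outwards}, this gives \ref{itm:XY}. The edges of $B$ correspond bijectively to those of $H$, so \ref{itm:two} follows from Lemma~\ref{lem:staircases}\ref{itm:twice}.

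For \ref{itm:nested}, suppose that distinct edges $u^-v^+$ and $u'^-v'^+$ lie in the same two staircases. By Lemma~\ref{lem:staircases}\ref{itm:monotone} we may assume that $v<v'$ and, since the order on $V^-$ is reversed, that $u'<u$. Thus $u'<u<v<v'$. One of the two staircases traverses the arc $(u'^-,v'^+)$, and it visits $u^-$ before $u'^-$. Consider its subpath from $u^-$ to $u'^-$. Every vertex $w^-$ of this subpath has $w\le u<v'$. Every vertex $w^+$ of it is visited before $v'^+$, so $w<v'$. Deleting the superscripts gives the required path from $u$ to $u'$.
\end{proof}

\section{Proof of Lemma~\ref{lem:non-nesting}: covering by non-nesting paths} \label{sec:non-nesting}

We split the vertices as before, but now order both sets of copies in the same direction. A staircase then contains no nested pair, but it may visit both copies of a vertex. We therefore cut it into segments that are paths of $H$, and distribute the segments alternately between two paths. A similar alternation along a fixed path is used for the distance classes in \cite{lxy}. Here the segments are linked through the normal spanning tree. This is possible because the vertices of $V^+$ on any one staircase form a chain in the tree.

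\begin{proof}[Proof of Lemma~\ref{lem:non-nesting}]
Let $T$ be the given tree. Its root $z$ is the largest vertex of $H$. Let $B$ be the bipartite graph with parts $V^-=\{v^-:v\in V(H)\}$ and $V^+=\{v^+:v\in V(H)\}$, both ordered as $H$. Its edges are $u^-v^+$ for each edge $uv$ of $H$ with $u<v$, and additionally $v^-v^+$ for each vertex $v$. Since $T$ is normal and the order is compatible with $T$,
\begin{equation} \label{eq:ancestor}
u\preceq v \quad\text{for every edge $u^-v^+$ of $B$.}
\end{equation}

For every $v$, the smallest neighbour of $v^-$ is $v^+$, and the largest neighbour of $v^+$ is $v^-$. So the staircase starting at $v^-$ consists of the single arc $(v^-,v^+)$. By Lemma~\ref{lem:staircases}\ref{itm:twice}, no other staircase traverses this arc.

Now let $uv$ be an edge of $H$ with $u<v$. The arc $(u^-,v^+)$ is traversed by a staircase, which by the previous paragraph starts at some $w^+\in V^+$. This staircase visits $v^+$ after $w^+$, so $w<v$, and in particular $w\ne z$. There are $|H|-1$ choices for $w$, so the lemma follows from the next claim.

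\begin{claim} \label{claim:two-paths}
Let $S$ be a staircase starting in $V^+$, and let $(a_1^-,b_1^+),\ldots,(a_k^-,b_k^+)$ be its arcs from $V^-$ to $V^+$, in the order in which they are traversed. Then $a_1b_1,\ldots,a_kb_k$ are edges of $H$, and they can be covered by at most two non-nesting paths of $H$ that have $z$ as an end.
\end{claim}

\begin{proof}
We may assume that $k\ge1$. Observe that $a_1^-b_1^+a_2^-b_2^+\ldots a_k^-b_k^+$ is a subpath of $S$, so $a_1<\cdots<a_k$ and $b_1<\cdots<b_k$. As $S$ traverses no arc $(v^-,v^+)$, each $a_ib_i$ is an edge of $H$, and $a_i\prec b_i$ by \eqref{eq:ancestor}. For $i<k$, both $b_i$ and $b_{i+1}$ are ancestors of $a_{i+1}$, again by \eqref{eq:ancestor}. They are therefore comparable in $T$, and since $b_i<b_{i+1}$ we obtain
\begin{equation} \label{eq:chain}
b_1\prec b_2\prec\cdots\prec b_k.
\end{equation}

Define indices $t_1<t_2<\cdots$ as follows. Put $t_1:=1$. Given $t_j$, let $t_{j+1}$ be the least $i$ with $t_j<i\le k$ and $b_{t_j}\preceq a_i$, if there is one. Let $t_m$ be the last index defined in this way, and put $t_{m+1}:=k+1$. For $1\le j\le m$, write $s_j:=t_{j+1}-1$ and consider the sequence
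\[
Q_j:=a_{t_j}\,b_{t_j}\,a_{t_j+1}\,b_{t_j+1}\ldots a_{s_j}\,b_{s_j}.
\]

Every $b_i$ in $Q_j$ is an ancestor of $b_{t_j}$, by \eqref{eq:chain}. On the other hand, no $a_i$ in $Q_j$ is an ancestor of $b_{t_j}$. For $i=t_j$ this holds because $a_i\prec b_i$, and for $t_j<i\le s_j$ it holds by the choice of $t_{j+1}$. So the terms of $Q_j$ are distinct. In particular $a_{i+1}\ne b_i$ for $t_j\le i<s_j$, so the edge $a_{i+1}^-b_i^+$ of $B$ comes from an edge of $H$, and $a_{i+1}<b_i$. Thus $Q_j$ is a path in $H$.

The smaller end of every edge of $Q_j$ is some $a_i$, and the larger end is some $b_{i'}$. Both ends are non-decreasing as we move along the edges of $Q_j$, so $Q_j$ is non-nesting. Moreover, its first vertex $a_{t_j}$ is its smallest vertex, and its last vertex $b_{s_j}$ is its largest. Together, $Q_1,\ldots,Q_m$ cover the edges $a_1b_1,\ldots,a_kb_k$.

If $j+2\le m$, then \eqref{eq:chain} and the choice of $t_{j+2}$ give
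\[
b_{s_j}\prec b_{t_{j+1}}\preceq a_{t_{j+2}}.
\]
That is, the first vertex of $Q_{j+2}$ is an ancestor of the last vertex of $Q_j$. We can therefore form a walk $W_1$ that traverses $Q_1,Q_3,Q_5,\ldots$ in turn, moves from each to the next by going up $T$, and finally goes up $T$ to $z$. If $m\ge2$, form a walk $W_2$ from $Q_2,Q_4,\ldots$ in the same way.

An upward path in $T$ is increasing, so it too is non-nesting and runs from its smallest vertex to its largest. Hence each of $W_1$ and $W_2$ is a concatenation of non-nesting paths, each running from its smallest vertex to its largest. These pieces lie in successive intervals of the order, which meet only at their endpoints. It follows that the concatenation is a path, and that edges from different pieces are not nested. So $W_1$ and $W_2$ are as required.
\end{proof}

This completes the proof of Lemma~\ref{lem:non-nesting}.
\end{proof}

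\section{Conclusion} \label{sec:conclusion}

We have shown that $\sep(n)\le 3n$, so the smallest constant $c$ for which $\sep(n)\le cn$ holds for all $n$ lies between $5/4$ and $3$. The proof is constructive. It requires only depth-first search, sorting, and a perfect matching in a union of even cycles, so the paths can be found in polynomial time.

Question~\ref{qn:2n} is now settled for bipartite graphs, but it remains open in general. In our construction, the $2n$ paths of Claim~\ref{claim:P} already separate every cut edge from all other edges. The $n$ paths of Claim~\ref{claim:Q} are needed only for the inner edges, and there are two natural ways to try to save some of them. One is to reduce the factor $2$ in Lemma~\ref{lem:non-nesting}. The other is to exploit the fact that each path of $\cF$ is extended at just one of its ends. The difficulty with the latter is that, once both ends are used, all paths through an inner edge may share an edge on the other side of the cut.

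It would also be interesting to lower the constant in Theorem~\ref{thm:bipartite}. Our construction covers every edge of a bipartite graph four times, while the number of paths it uses does not depend on the structure of the graph, so we do not expect it to be optimal.

\end{document}
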